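\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}_{\infty}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\pd}{\partial}

\begin{document}

\title{A short proof of the universal integrability condition\\
for third order evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The conservation laws of a scalar evolution equation of even order have bounded order (see [BG2] for second order, and [PS] for references). The \emph{KdV} equation shows that this fails in odd order. There one asks instead what a conservation law of higher order forces on the equation.

Wang [W] treats this question by characteristic cohomology [BG1], for
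\begin{equation}\label{pde}
u_t=f(x,u,u_x)\,u_{xxx}+g(x,u,u_x,u_{xx}).
\end{equation}
He attaches to (\ref{pde}) canonical 1-forms $\alpha,\beta,\omega^1,\omega^2,\theta_0,\theta_1,\dots$ and invariants $K,N$. Each conservation law is represented by a unique closed 2-form in a union of spaces $\HH_1\subset\HH_2\subset\cdots$. The main result, Theorem 3 of [W], makes the following assertion about the coefficient $T$ of $\theta_n\wedge\theta_{n-1}$ in a closed form $\Phi\in\HH_{n+1}$. (We refer throughout to the arXiv version, whose index $k$ is our $n-2$.)

\medskip
\emph{The form $\Phi$ lies in $\HH_n$ exactly when $T=0$, and}
\begin{equation}\label{main}
dT\equiv T\,\bigl(2\alpha-(2n-1)\beta+2N\theta_0-2K\theta_1\bigr)\mod\omega^2 .
\end{equation}

\noindent The compatibility condition $d(\alpha+N\theta_0-K\theta_1)=0$ of (\ref{main}) is the \emph{universal integrability condition}. The proof in [W] first builds structure equations on the infinite prolongation by induction. It then reduces $d\Phi=0$ modulo a long succession of ideals. This is sketched for $n\geq3$, and $n=1,2$ are left to direct computation.

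Related results are known in coordinates. Equations with conservation laws of high order are studied in [K]. In the symmetry approach ([MSS], [HS, Theorem 7]), variational derivatives and pseudo-differential operators show that infinitely many conservation laws force $g_{u_{xx}}/f$ to be a total derivative. Closest to our argument is the work of Bilge [Bi] and of Mizrahi and Bilge [MB]. For equations of large odd order they find, by repeated integration by parts, a first order equation for the leading coefficient of a conserved density. For $n\geq 2$, equation (\ref{transport}) below is what their formula [MB, (3.2)] reads in order three, and we do not claim it as new.

We give a short proof of Wang's theorem that assumes none of these results. The coefficient $T$ is identified with the second derivative of a conserved density in its highest variable. One integration by parts, followed by differentiation, then gives the equation for $T$, for all $n$ at once. The assertion about $T=0$ comes from Cartan's formula for the Lie derivative. The inductive construction on the prolongation is not needed, nor are variational derivatives or operator calculus.

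We prove the theorem as stated for every $n\geq2$, and its first half for $n=1$. The one remaining assertion, (\ref{main}) for $n=1$, is \emph{false} in general, and we determine exactly when it holds. It does hold if $K=0$. Corollary 2 of [W] needs the corresponding correction.

Section 1 defines the invariants and expresses (\ref{main}) in coordinates. Section 2 sets up the prolongation, and Section 3 contains the normal form and the proof of the theorem. The counterexamples for $n=1$ are in Section 4.

\section{The coframe on F $\to$ M}

Write $p=u_x$, $q=u_{xx}$. Let $f,g$ be smooth, with $f$ nowhere zero, on a connected open set $U$ in $(x,u,p,q)$ space. Let M be the product of $U$ with a $t$ interval. Put $\eta_0=du-p\,dx$ and $\eta_1=dp-q\,dx$. For a function $\psi(x,u,p)$ put $D\psi=\psi_x+p\psi_u+q\psi_p$, so that $d\psi\equiv D\psi\,dx$ modulo $\eta_0,\eta_1$. On $\mathrm{F}=\M\times\{a,b>0\}$ consider the forms
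\begin{equation}\label{frame}
\begin{gathered}
\omega^2=b^3f\,dt,\qquad \theta_0=a\,\eta_0,\qquad \omega^1=b\,(dx+c_1\eta_0),\\
\theta_1=\frac ab\,(\eta_1+c_2\eta_0),\qquad
s_2=\frac a{b^2}\Bigl(dq+\frac gf\,dx+c_3\eta_1+c_4\eta_0\Bigr),
\end{gathered}
\end{equation}
where the $c_i$ are functions on $U$. The quantities $\alpha,\beta,K,N$ are defined by the following equations, in which only $\omega^2$ involves $t$ or $dt$.
\begin{equation}\label{str}
\begin{aligned}
d\omega^2&=-3\beta\wedge\omega^2,\\
d\theta_0&=-\alpha\wedge\theta_0-\theta_1\wedge\omega^1,\\
d\omega^1&=-\beta\wedge\omega^1+\theta_0\wedge(E\omega^1+F\theta_1),\\
d\theta_1&=-(\alpha-\beta)\wedge\theta_1-s_2\wedge\omega^1+K\theta_0\wedge s_2,\\
ds_2&\equiv-(\alpha-2\beta)\wedge s_2+\theta_0\wedge(L\omega^1+Ns_2)\mod\theta_1 .
\end{aligned}
\end{equation}
Our argument applies to any solution of (\ref{frame}) and (\ref{str}), in particular to the coframe of [W].

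The first equation determines $\beta$. With $\Theta=\theta_0\wedge\theta_1\wedge s_2$, the others give
\[
d(\theta_0\wedge\omega^1)=-(\alpha+\beta)\wedge\theta_0\wedge\omega^1,\qquad
d\Theta=-3(\alpha-\beta)\wedge\Theta .
\]
On the other hand, (\ref{frame}) gives
\[
\theta_0\wedge\omega^1=ab\,du\wedge dx,\qquad
d\Theta=\Bigl(3\,d\log\frac ab-\frac{g_q}f\,dx\Bigr)\wedge\Theta,
\]
the latter being Liouville's formula for the ordinary equation $fu'''+g=0$. The first comparison determines $\alpha$ modulo $\eta_0,dx$, and the second supplies the coefficient of $dx$. Thus, for some function $c_5$,
\begin{equation}\label{conn}
\beta=-\frac{db}b-\frac{df}{3f},\qquad
\alpha=-\frac{da}a+\frac{df+(g_q-2Df)\,dx}{3f}+c_5\eta_0 .
\end{equation}

This also shows how to solve (\ref{str}). Take (\ref{conn}), $c_1=-f_p/3f$ and $c_2=(g_q-Df)/3f$. The first three equations then hold by substitution. The fourth holds up to multiples of $\theta_1\wedge\omega^1$, $\theta_0\wedge\omega^1$ and $\theta_0\wedge\theta_1$, which $c_3,c_4,c_5$ remove in turn. The fifth follows from the formula for $d\Theta$.

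Next, the identities $d^2\theta_0=0$ and $d^2\theta_1=0$ read
\begin{gather*}
(d\alpha+E\,\theta_1\wedge\omega^1+K s_2\wedge\omega^1)\wedge\theta_0=0,\\
\bigl(dK-K(\alpha-\beta)-(N+E)\,\omega^1\bigr)\wedge\theta_0\wedge s_2\equiv0\mod\theta_1 .
\end{gather*}
Put $\chi=\alpha+N\theta_0-K\theta_1$. By these identities the terms in $\theta_1\wedge\omega^1$ and $s_2\wedge\omega^1$ cancel from $d\chi$, so for some function $K'$,
\begin{equation}\label{dchi}
d\chi\equiv K'\,\theta_1\wedge s_2\mod\theta_0 .
\end{equation}
Comparing $d\alpha\equiv-Ks_2\wedge\omega^1$ modulo $\theta_0,\theta_1$ with (\ref{conn}), we also find
\begin{equation}\label{K}
K=\frac ba\cdot\frac{2f_p-g_{qq}}{3f}.
\end{equation}

\begin{proposition}\label{dict}
$1.$ Let $w$ be an integer, let $\tau$ be a function on $U$ with $\tau_q=0$, and put $T=a^{-2}b^w\tau$. Then
\[
dT=T\,(2\chi-w\beta)\quad\Longleftrightarrow\quad
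3f\,D\tau=\bigl(2g_q+(w-2)Df\bigr)\,\tau .
\]

$2.$ $d\chi=0$ if and only if locally $g_q/f=D\psi$ for some $\psi(x,u,p)$.
\end{proposition}

\noindent\emph{Proof}

1. Let $\kappa=2\chi-w\beta$ and $\zeta=dT-T\kappa$. By (\ref{conn}),
\[
\zeta\equiv a^{-2}b^w\Bigl(D\tau-\frac{2g_q+(w-2)Df}{3f}\,\tau\Bigr)dx\mod\theta_0,\theta_1 .
\]
So it suffices to show that $\zeta=z_0\theta_0+z_1\theta_1$ forces $\zeta=0$. We have $d\zeta=\kappa\wedge\zeta-2T\,d\chi$. By (\ref{dchi}), this reads $z_1\,s_2\wedge\omega^1\equiv0$ modulo $\theta_0,\theta_1$, so $z_1=0$. Modulo $\theta_0,s_2$ it then reads $z_0\,\theta_1\wedge\omega^1\equiv0$, so $z_0=0$.

2. By (\ref{conn}), $2\chi-2\beta-d\log(a^{-2}b^2)$ is a combination of $dx,du,dp$. It is therefore closed exactly when it is locally $d\log\tau$ for a positive $\tau(x,u,p)$. By part 1 with $w=2$, this means $g_q/f=D(\frac32\log\tau)$.
\hfill$\square$

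\section{Total derivatives on M$_\infty\to$ M}

Write $u_0,u_1,u_2$ for $u,p,q$. Let $\M_k=\M\times\mathbb{R}^{k-2}$, with further coordinates $u_3,\dots,u_k$, and let $\M_\infty$ be the limit. Every function or form on $\M_\infty$ is defined on some $\M_k$. Put $\pd_i=\pd/\pd u_i$ and $\pd_{-1}=0$. A function has \emph{order at most $k$} if it is killed by $\pd_i$ for all $i>k$. With $P=fu_3+g$, the total derivatives are
\[
D=\pd_x+\sum u_{i+1}\pd_i,\qquad D_t=\pd_t+\sum (D^iP)\,\pd_i .
\]
They satisfy $[D,D_t]=0$ and $[\pd_i,D]=\pd_{i-1}$. By induction, $D^iP$ has order $i+3$ and
\begin{equation}\label{DP}
\pd_{i+3}D^iP=f,\qquad \pd_{i+2}D^iP=g_q+i\,Df .
\end{equation}

Let $\eta_i=du_i-u_{i+1}dx$. The prolonged ideal $\II$ is generated by the forms $\vartheta_i=\eta_i-D^iP\,dt$, which span the annihilator of $D$ and $D_t$. They satisfy
\begin{equation}\label{contact}
d\vartheta_i=dx\wedge\vartheta_{i+1}+dt\wedge\sum_j(\pd_jD^iP)\,\vartheta_j .
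\end{equation}

We extend the coframe on the section $a=b=1$. Let $\sigma_2=s_2$. For $i\geq3$ let $\sigma_i$ be \emph{any} 1-form on $\M_i$ with
\[
\sigma_i\equiv du_i\mod dx,du_0,\dots,du_{i-1}.
\]
The forms $\sigma_i$ of [W] are one such choice, and $\sigma_i=du_i$ is another. Define
\[
\theta_i=\sigma_i-\sigma_i(D)\,\omega^1\quad(i\geq2),\qquad
\pi_i=\theta_i-\theta_i(D_t)\,dt\quad(i\geq0).
\]
Since $\theta_i(D)=0$, the form $\theta_i$ is $\eta_i$ plus a combination of the earlier $\eta_j$, and $\pi_i$ is the same combination of the $\vartheta_j$. Hence $\omega^1,dt,\pi_0,\pi_1,\dots$ is a coframe of $\M_\infty$. Note that $\theta_i$ is defined on $\M_{i+1}$ for $i\geq1$, and $\pi_i$ on $\M_{i+3}$.

For general $a,b$ the forms $\sigma_i,\theta_i,\pi_i$ are multiplied by $ab^{-i}$. A closed form containing neither $da$ nor $db$ is independent of $a,b$. So nothing is lost by working on $\M_\infty$, and we set $a=b=1$ except when referring to (\ref{main}).

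\section{Conservation laws}

\subsection{The normal form}

\begin{definition}
A conservation law is a class of closed 2-forms in $\II$, modulo the forms $d\mu$ with $\mu$ a 1-form in $\II$.
\end{definition}

Brackets $\langle\ \rangle$ denote the span over functions. As in [W], put $\Psi=\theta_0\wedge\omega^1+s_2\wedge\omega^2$ and, for $n\geq 2$,
\begin{align*}
\HH_1&=\langle\,\Psi,\ \theta_0\wedge\omega^2,\ \theta_1\wedge\omega^2\,\rangle,\qquad
\HH_2=\HH_1+\langle\,\theta_1\wedge\theta_0\,\rangle,\\
\HH_{n+1}&=\HH_n+\langle\,\theta_n\wedge\theta_{n-1},\ \theta_n\wedge\theta_{n-2},\ \theta_n\wedge\omega^2\,\rangle
+\langle\,\sigma_{n+1}\wedge\pi_i\mid i\leq n-2\,\rangle .
\end{align*}
Let $\HH_\infty$ be the union. For $n\geq2$ the generators of $\HH_n$ are defined on $\M_n$. The next result is Corollary 1 of [W]. Its proof is the usual integration by parts (compare [BG1], [FY]).

\begin{theorem}\label{normal}
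Each conservation law contains exactly one element of $\HH_\infty$.
\end{theorem}

\noindent\emph{Proof}

We have $\theta_i\wedge dt=\pi_i\wedge dt$ and $\Psi=\pi_0\wedge\omega^1+\theta_2\wedge\omega^2$. So a triangular change turns the generators of $\HH_\infty$ into
\[
\pi_i\wedge dt,\qquad \omega^1\wedge\pi_0,\qquad (\pi_j+\nu_{ji}\,\omega^1)\wedge\pi_i\quad(j>i),
\]
for certain functions $\nu_{ji}$. Together with the $\omega^1\wedge\pi_i$, $i\geq1$, these form a basis of the 2-forms in $\II$. For $m\geq0$ put
\[
\GG_m=\HH_\infty+\langle\,\omega^1\wedge\pi_i\mid 1\leq i\leq m\,\rangle .
\]
This space contains every 2-form divisible by one of $\pi_0,\dots,\pi_m$. Since $\omega^1-dx$ is a combination of $\pi_0$ and $dt$, equation (\ref{contact}) gives
\begin{equation}\label{dmu}
d(\mu_0\pi_0+\dots+\mu_m\pi_m)\equiv\mu_m\,\omega^1\wedge\pi_{m+1}\mod\GG_m .
\end{equation}
Thus subtracting a suitable $d(\mu_m\pi_m)$ moves an element of $\GG_{m+1}$ into $\GG_m$, and after finitely many steps we reach $\GG_0=\HH_\infty$. If $d\mu\in\HH_\infty$, then (\ref{dmu}) shows that the last coefficient of $\mu$ vanishes, so $\mu=0$.
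\hfill$\square$

\subsection{The leading coefficient}

\begin{theorem}\label{thm}
Let $n\geq1$ and let $\Phi\in\HH_{n+1}$ be closed. Let $T$ and $A$ be the coefficients of $\theta_n\wedge\theta_{n-1}$ and $\Psi$ in $\Phi$.

$1.$ $\Phi\in\HH_n$ if and only if $T=0$.

$2.$ If $n\geq2$, then $T$ satisfies $(\ref{main})$. If $n=1$, it does so if and only if $KA=0$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose $d(\alpha+N\theta_0-K\theta_1)$ is not identically zero. Then every conservation law is represented in $\HH_2$. If also $K=0$, every conservation law is represented in $\HH_1$.
\end{corollary}

Indeed, for fixed $t$, (\ref{main}) is a homogeneous linear total differential equation on a connected manifold. So $T$ vanishes everywhere or nowhere on it, and the second case forces $d\chi=0$. Hence $T=0$, and part 1 lowers $n$.

\vspace{1pc}
\noindent\emph{Proof of the Theorem}

Let $\tau$ be the value of $T$ at $a=b=1$, so that $T=a^{-2}b^{2n-1}\tau$. From the list of generators,
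\begin{equation}\label{top}
\Phi\equiv\tau\,\eta_n\wedge\eta_{n-1}+A\,\eta_0\wedge dx\mod dt,\eta_0,\dots,\eta_{n-2},
\end{equation}
where the second term matters only for $n=1$. This gives the values of $\Phi$ on the vectors $D,\pd_{n-1},\pd_n,\dots$.

Since $\Phi$ is closed and $\pd_i\lrcorner\,\Phi=0$ for $i>n+1$, it is defined on $\M_{n+1}$. The assertions are local, so we may write $\Phi=d\varphi$ there. By (\ref{top}), $\varphi$ is closed on each $(u_n,u_{n+1})$ plane. Subtracting an exact form, we arrange that $\lambda_i=\varphi(\pd_i)$ vanishes for $i\geq n$. Put $\rho=\varphi(D)$, $J=\varphi(D_t)$ and $\lambda_{-1}=0$. Then
\[
0=\Phi(D,D_t)=DJ-D_t\rho,\qquad
\Phi(\pd_i,D)=\pd_i\rho-D\lambda_i-\lambda_{i-1}.
\]
Compare the second formula with (\ref{top}). The cases $i>n$ say that $\rho$ has order at most $n$. The case $i=n$ gives $\lambda_{n-1}=\pd_n\rho$, and hence
\[
\tau=\Phi(\pd_n,\pd_{n-1})=\pd_n^2\rho .
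\]
The case $i=n-1$ says that the function
\[
e=\pd_{n-1}\rho-D\pd_n\rho
\]
equals $\lambda_{n-2}$ if $n\geq2$, and equals $A$ if $n=1$. From $[\pd_i,D]=\pd_{i-1}$ we get
\begin{equation}\label{e}
\pd_{n+1}e=-\tau,\qquad \pd_ne=-D\tau .
\end{equation}
Both parts of the theorem rest on (\ref{e}).

\medskip
1. The implication from $\Phi\in\HH_n$ to $T=0$, and its converse for $n=1$, hold by definition. Let $n\geq2$ and $\tau=0$, and write
\[
\Phi=\Phi'+\theta_n\wedge(X\theta_{n-2}+Y dt)+\sigma_{n+1}\wedge\mu,\qquad
\Phi'\in\HH_n,\quad \mu=\sum_{i\leq n-2}\mu_i\pi_i .
\]
Then $\pd_{n+1}\lrcorner\,\Phi=\mu$. By (\ref{e}), $\Phi(\pd_j,\pd_{n-2})=\pd_je=0$ for $j=n+1$ and $j=n$. The first gives $\mu_{n-2}=0$. The second then gives $X=0$, because $\Phi'(\pd_n,\pd_{n-2})=0$ by (\ref{top}) with $n-1$ in place of $n$.

Let $\LL$ be the Lie derivative along $\pd_{n+1}$. It kills the generators of $\HH_n$ and the $\pi_i$ with $i\leq n-3$, all of which are defined on $\M_n$. Also $\LL\theta_n=-\sigma_n([\pd_{n+1},D])\,\omega^1=-\omega^1$. Take the least $m\geq0$ with $\mu\in\langle\pi_0,\dots,\pi_m\rangle$. By Cartan's formula,
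\[
d\mu=\LL\Phi\equiv-Y\,\omega^1\wedge dt\mod\GG_m .
\]
The forms $\omega^1\wedge dt$ and $\omega^1\wedge\pi_{m+1}$ are independent modulo $\GG_m$, so (\ref{dmu}) gives $Y=\mu_m=0$. By the choice of $m$ we have $\mu=0$, and $\Phi=\Phi'$.

\medskip
2. Put $Q=D^{n-1}P$ and $H=J-(\pd_n\rho)\,Q$. The relation $DJ=D_t\rho$ becomes
\begin{equation}\label{parts}
DH=e\,Q+R,\qquad R=\pd_t\rho+\sum_{i\leq n-2}(\pd_i\rho)\,D^iP .
\end{equation}
Both $e$ and $R$ have order at most $n+1$ and are affine in $u_{n+1}$. By (\ref{DP}), $Q$ has order $n+2$, with $\pd_{n+2}Q=f$ and $\pd_{n+1}Q=h$, where $h=g_q+(n-1)Df$. Hence $H$ has order at most $n+1$, and applying $\pd_{n+2}$ to (\ref{parts}) gives
\[
\pd_{n+1}H=fe .
\]
Now apply $\pd_{n+1}^2$ to (\ref{parts}). Using $\pd_{n+1}^2D=D\pd_{n+1}^2+2\pd_n\pd_{n+1}$ and (\ref{e}), we obtain
\[
-D(f\tau)-2f\,D\tau+2e\,\pd_nf=-2h\tau+e\,\pd_{n+1}h,
\]
that is,
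\begin{equation}\label{transport}
3f\,D\tau=\bigl(2g_q+(2n-3)Df\bigr)\,\tau+e\,(2\pd_nf-\pd_{n+1}h).
\end{equation}

If $n\geq2$, the last term vanishes, since $f$ and $h$ have order at most 1 and 2. Moreover, if $\tau$ has order at most $j$ with $j\geq2$, then applying $\pd_{j+1}$ to (\ref{transport}) gives $\pd_j\tau=0$. So $\tau$ has order at most 1. Proposition \ref{dict} with $w=2n-1$, applied for each fixed $t$, now gives (\ref{main}).

If $n=1$, then $\tau=\pd_1^2\rho$ has order at most 1, and the last term of (\ref{transport}) is $A(2f_p-g_{qq})=3fKA$ by (\ref{K}). By Proposition \ref{dict}, (\ref{main}) holds exactly when this term is zero.
\hfill$\square$

\section{Examples}

We show that the restrictions for $n=1$ in Theorem \ref{thm} and Corollary \ref{cor} cannot be dropped. Suppose $qP=DB$ for a function $B$ on $U$. Then $B_q=qf$, so $dB\equiv q\,(f\,dq+g\,dx)$ modulo $\eta_0,\eta_1$. The closed form
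\[
\Phi=d\bigl(p\,du-\tfrac12p^2dx-B\,dt\bigr)=dp\wedge\eta_0-dB\wedge dt
\]
therefore equals $\theta_1\wedge\theta_0-q\,\Psi$ plus a combination of $\theta_0\wedge dt$ and $\theta_1\wedge dt$. It lies in $\HH_2$ and is the conservation law with density $\frac12u_x^2$. By Theorem \ref{normal}, this law has no representative in $\HH_1$.

\medskip
(a) Take $B=\frac12q^2+x$ on $q>0$. The equation is
\[
u_t=u_{xxx}+\frac1{u_{xx}} .
\]
Here $g_q/f=-1/q^2$ is not affine in $q$, so it is not of the form $D\psi(x,u,p)$.

\medskip
(b) For an example without singularities, take $B=\frac12q^2\exp(up)$. The equation is
\[
u_t=\exp(uu_x)\,\bigl(u_{xxx}+\tfrac12u_x^2u_{xx}+\tfrac12u\,u_{xx}^2\bigr),
\]
and $g_q/f=uq+\frac12p^2$. If this were $D\psi$, then $\psi=up+\psi_0(x,u)$ with $D\psi_0=-\frac12p^2$. This is impossible, since $D\psi_0$ is affine in $p$.

\medskip
In both cases $d\chi\neq0$ by Proposition \ref{dict}, and yet there is a conservation law outside $\HH_1$. These equations contradict Corollary 2 of [W], and part 2 of Theorem 3 of [W] for $k=-1$, as stated there.

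\section*{References}

\noindent
[Bi] A. H. Bilge, \emph{Towards the classification of scalar nonpolynomial evolution equations: quasilinearity}, Comput. Math. Appl. \textbf{49} (2005), 1837--1848.

\medskip\noindent
[BG1] R. Bryant and P. A. Griffiths, \emph{Characteristic cohomology of differential systems I}, J. Amer. Math. Soc. \textbf{8} (1995), 507--596.

\medskip\noindent
[BG2] R. Bryant and P. A. Griffiths, \emph{Characteristic cohomology of differential systems II}, Duke Math. J. \textbf{78} (1995), 531--676.

\medskip\noindent
[FY] M. E. Fels and E. Yasar, \emph{Variational operators, symplectic operators, and the cohomology of scalar evolution equations}, arXiv:1902.08178.

\medskip\noindent
[HS] R. Hern\'andez Heredero and V. Sokolov, \emph{The symmetry approach to integrability: recent advances}, arXiv:1904.01953.

\medskip\noindent
[K] O. V. Kaptsov, \emph{Classification of evolution equations by conservation laws}, Funct. Anal. Appl. \textbf{16} (1982), 59--61.

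\medskip\noindent
[MB] E. Mizrahi and A. H. Bilge, \emph{Towards the classification of scalar non-polynomial evolution equations: polynomiality in top three derivatives}, arXiv:0909.1519.

\medskip\noindent
[MSS] A. V. Mikhailov, A. B. Shabat and V. V. Sokolov, \emph{The symmetry approach to classification of integrable equations}, in What is Integrability?, Springer, Berlin (1991).

\medskip\noindent
[PS] R. O. Popovych and A. Sergyeyev, \emph{Conservation laws and normal forms of evolution equations}, arXiv:1003.1648.

\medskip\noindent
[W] S. H. Wang, \emph{Conservation laws for a class of third order evolutionary differential systems}, arXiv:math/9909086; Trans. Amer. Math. Soc. \textbf{356} (2004), 4055--4073.

\end{document}
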